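\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Fut}{\operatorname{Fut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\KX}{\mathcal K_X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\reg}{\mathrm{reg}}
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Ricci iterations on K-semistable Fano manifolds}
\author{Claude}
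\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ricci iteration twisted by a holomorphic vector field $X$ on a Fano manifold $M$, for every time step and every initial metric. If $M$ carries a K\"ahler-Ricci soliton with vector field $X$, the iterates converge smoothly to a soliton, with no correction by automorphisms, and we find the exact exponential rate. If $(M,X)$ is only K-semistable, they converge in the Gromov-Hausdorff sense to the possibly singular soliton on its K-polystable degeneration. Semistability is necessary for this. Finally, we show that the untwisted iteration never converges smoothly to a non-Einstein soliton.
\end{abstract}

\section*{Introduction}

Let $M$ be a Fano manifold of complex dimension $n$. Let $X$ be a holomorphic vector field of type $(1,0)$, possibly zero, whose imaginary part generates a compact torus $T$ of automorphisms. We denote by $\KX$ the space of $T$-invariant K\"ahler forms in $2\pi c_1(M)$ and put $\Ric_X(\om)=\Ric(\om)-L_X\om$. Given $\eps<1$ and $\om_0\in\KX$, the \emph{twisted Ricci iteration} is
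\begin{equation}\label{iter}
\Ric_X(\om_{k+1})=\eps\,\om_{k+1}+(1-\eps)\,\om_k .
\end{equation}
Invariance of $\om_0$ is no restriction, since the imaginary part of (\ref{iter}) forces it. The fixed points are the K\"ahler-Ricci solitons with vector field $X$. Equation (\ref{iter}) is the backward Euler scheme, with arbitrary step $\tau=1/(1-\eps)>0$, for the flow $\partial_t\om=\om-\Ric_X(\om)$.

Such iterations were introduced by Keller \cite{Ke} and Rubinstein \cite{Ru}, following a question of Nadel. Keller's main theorem is that (\ref{iter}) converges to a soliton when $M$ is toric, $X$ is its soliton field, $\eps=0$, and $\om_0$ is an explicit toric metric. The twisted scheme with general step appears in \cite[Section 9]{Ru}. For $X=0$, convergence was proved in \cite{BBEGZ} when the K-energy is proper. Darvas and Rubinstein \cite{DR2} then treated all Fano K\"ahler-Einstein manifolds and all steps, up to pulling back $\om_k$ by automorphisms depending on $k$; see \cite{Hu} for another proof in the toric case. K.~Zhang \cite{ZK} extended this to constant scalar curvature metrics, again up to automorphisms. In all these results $M$ itself carries the limiting metric. More is known for the flow: it converges exponentially with no further gauge when a soliton exists \cite{GPS}, and its singular limits are determined algebraically \cite{HL}.

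The paper is organized as follows. Sections \ref{s1} and \ref{s2} contain a priori estimates, a lower bound for the energy on K-semistable pairs, and the existence of the iterates. In Section \ref{s3} we assume that $M$ carries a soliton with vector field $X$. We prove (Theorem \ref{T1}) that for all $\eps$ and $\om_0$ the sequence $\om_k$ itself converges smoothly to a soliton, and that
$$\om_k=\om_\infty+\rho^k\,\ddc v+o(\rho^k),\qquad \rho=\frac{1-\eps}{\lambda-\eps},$$
where $\lambda$ is the first eigenvalue greater than $1$ of the weighted Laplacian. This rate is attained. In Section \ref{s4} we drop the existence hypothesis. We prove (Theorem \ref{T2}) that the iteration converges to the soliton on the K-polystable degeneration as soon as $(M,X)$ is K-semistable, and that it stays away from the soliton equation otherwise. To our knowledge both theorems are new even for $X=0$. In Section \ref{s5} we show that the twist cannot be omitted, in contrast with the flow, and we remove the automorphisms from Zhang's theorem. We do not identify the limit of the iteration in the K-unstable case.

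\section{The twisted Ricci operator}\label{s1}

All potentials are real and $T$-invariant. We write $\om_\vp=\om+\ddc\vp$, $V=\int_M\om^n$ and $\Delta_\om=\tr_\om\ddc$. For a volume form $\Omega$ we put $\Ric(\Omega)=-\ddc\log\Omega$. For $\om\in\KX$, let $\theta_\om$ be the real function with $i_X\om=\sqrt{-1}\bar\partial\theta_\om$ and $\int e^{\theta_\om}\om^n=V$. Then $\theta_{\om_\vp}=\theta_\om+X\vp$. The extrema of $\theta_\om$ occur at zeros of $X$, so its range does not depend on $\om$.

We attach to $\om$ two probability volume forms:
$$\mu_\om=V^{-1}e^{\theta_\om}\om^n,\qquad \nu_\om\ \text{ with }\ \Ric(\nu_\om)=\om .$$
Thus $\Ric(\mu_\om)=\Ric_X(\om)$, the form $\nu_{\om_\vp}$ is proportional to $e^{-\vp}\nu_\om$, and $\om$ is a soliton exactly when $\mu_\om=\nu_\om$. On invariant functions, $P_\om=-\Delta_\om-X$ is self-adjoint in $L^2(\mu_\om)$, and the variation of $\mu$ is $\delta\mu=-P(\delta\vp)\mu$. If $P_\om f=\lambda f$ and $\xi=\nabla^{1,0}f$, the Bochner formula reads \cite{Fu,TZ}
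\begin{equation}\label{bochner}
\lambda\int|\xi|^2\mu_\om=\int\big(|\bar\partial\xi|^2+\Ric_X(\om)(\xi,\bar\xi)\big)\mu_\om .
\end{equation}

Let $G$ be the identity component of the group of automorphisms preserving $X$. Aubin's functional $I(\om,\om_\vp)=V^{-1}\int\vp(\om^n-\om_\vp^n)$ is $G$-invariant and satisfies the triangle inequality up to a dimensional factor \cite[Theorem 1.8]{BBEGZ}.

\begin{lemma}\label{chernlu}
Let $(Z,\beta)$ be a compact K\"ahler manifold with a holomorphic vector field $X$ such that $i_X\beta=\sqrt{-1}\bar\partial\theta_\beta$ with $\theta_\beta$ real. Let $W\subset Z$ be a compact complex submanifold to which $X$ is tangent. If $\om=\beta|_W+\ddc f$ is an invariant K\"ahler form with $\Ric_X(\om)\ge-\Lambda\om$, then $\om\geq c\beta$, where $c>0$ depends only on $(Z,\beta,X)$, $\Lambda$ and $\osc f$.
\end{lemma}

\begin{proof}
Put $q=\tr_\om\beta$. The bisectional curvature of $\beta|_W$ is bounded above by that of $\beta$, so the Chern-Lu inequality gives $\Delta_\om\log q\ge q^{-1}\langle\Ric(\om),\beta\rangle_\om-Bq$. Moreover $Xq=-\langle L_X\om,\beta\rangle_\om+\tr_\om L_X\beta$, and $L_X\beta\ge-C\beta$. Hence
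$$(\Delta_\om+X)\log q\ge-\Lambda-C-Bq .$$
We have $|Xf|\le\osc\theta_\beta$, because $\theta_\beta+Xf$ and $\theta_\beta$ have the same range on $W$. Therefore $(\Delta_\om+X)(\log q-(B+1)f)\ge q-C'$, and the maximum principle bounds $q$.
\end{proof}

\begin{lemma}\label{apriori}
Fix $\om\in\KX$ and $A>0$, and let $-A\le\eps<1$. Let $\om_{\vp_0},\dots,\om_{\vp_3}$ be consecutive terms of (\ref{iter}), with $\sup\vp_j=0$ and $I(\om,\om_{\vp_j})\le A$. Then $\om_{\vp_3}\ge C^{-1}\om$ and $\|\vp_3\|_{C^3}\le C$, where $C=C(\om,X,A)$. If $\vp_0=0$, a single step suffices: the same bounds hold for $\vp_1$.
\end{lemma}

\begin{proof}
For $j\ge1$ we have
\begin{equation}\label{MA}
e^{\theta_\om+X\vp_j}\om_{\vp_j}^n=c_j\,e^{-\eps\vp_j-(1-\eps)\vp_{j-1}}\,\nu_\om .
\end{equation}
The $\vp_j$ are bounded in $L^1$, so $c_j\le C$ by Jensen's inequality. For every $p$, the bound on $I$ gives $\int e^{-p\vp_j}\om^n\le C_p$ \cite[Proposition 1.4]{BBEGZ}. As $X\vp_j$ is bounded, $\om_{\vp_j}^n/\om^n$ is bounded in $L^2$. Ko\l odziej's estimate \cite{Ko} then bounds $\vp_j$, and Lemma \ref{chernlu} gives $\om_{\vp_j}\ge C^{-1}\om$.

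For $j\ge2$ the right side of (\ref{MA}) is now bounded, so $\om_{\vp_j}\le C\om$. Hence $\vp_2$ and $\vp_3$ are bounded in $C^{1,1/2}$, and $\log(\om_{\vp_3}^n/\om^n)$ is bounded in $C^{1/2}$. By \cite[Theorem 1.1]{TWWY}, $\vp_3$ is bounded in $C^{2,\alpha}$ for some $\alpha>0$. Schauder estimates for the differentiated equation give the $C^3$ bound. If $\vp_0=0$, all of this applies at once to $\vp_1$.
\end{proof}

\section{Energy functionals}\label{s2}

\subsection{The modified Ding functional and K-energy}

We use the functionals of Tian and Zhu \cite{TZ}. For $\om'=\om_u$, put
$$\cE_\om(u)=\int_0^1\!\!\int_M u\,\mu_{\om_{tu}}\,dt,\qquad \cJ(\om,\om')=\cE_\om(u)-\int_Mu\,\mu_{\om'} .$$
The functional $\cE_\om$ is concave, and its differential at $u$ is $\mu_{\om_u}$. Let $q(t)=\int|\partial u|^2_{\om_{tu}}\mu_{\om_{tu}}$. Then $\cJ=\int_0^1tq(t)dt$ and $\int u(\mu_\om-\mu_{\om'})=\int_0^1q(t)dt$. Expanding $\om_{tu}^{n-1}$ and using the bound on $\theta$, we get
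\begin{equation}\label{IJ}
\cJ(\om,\om')\asymp\int_M u(\mu_\om-\mu_{\om'})\asymp I(\om,\om'),\qquad \int_M|\partial u|_{\om'}^2\mu_{\om'}\le CI(\om,\om'),
\end{equation}
with constants depending only on $(M,X)$. Write $\Ent(\mu|\nu)=\int\log(\mu/\nu)\mu\ge0$. The modified Ding functional and K-energy are defined, up to a common constant, by
$$\cD(\om_u)-\cD(\om)=-\cE_\om(u)-\log\int_Me^{-u}\nu_\om,\qquad \cM(\om)=\cD(\om)+\Ent(\mu_\om|\nu_\om).$$
It follows from the definitions that, for all real $t$,
\begin{equation}\label{twisted}
\cM(\om')+(1-t)\cJ(\om,\om')=\cD(\om)+\Ent(\mu_{\om'}|\nu_\om)-t\cJ(\om,\om').
\end{equation}

\subsection{A lower bound on K-semistable pairs}

A \emph{special degeneration} of $(M,X)$ is a $T$-equivariant test configuration $\cY\to\mathbb C$ of $(M,-K_M)$ whose central fibre $Y=Y_0$ is a $\mathbb Q$-Fano variety. We keep the letter $X$ for the induced field on $Y$. Embed $\cY$ equivariantly in $\PP^N\times\mathbb C$ by $-mK_{\cY/\mathbb C}$, with $T\times S^1$ acting unitarily, and put $\beta=\om_{FS}/m$. The Fubini-Study metric defines volume forms $\Omega_s$ on the fibres $Y_s$, with $\Ric(\Omega_s)=\beta$. Their total mass is continuous at $s=0$ \cite{Li}.

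Identify $M=Y_1$ with $Y_s$, $s=e^{-t/2}$, by the $\mathbb C^*$-action, and write $\Omega_s=e^{-\phi_t}\Omega_1$. Then $\phi_t$ is a subgeodesic ray, and $\dot\phi_t$ is the restriction to $Y_s$ of a Hamiltonian $H$ of the circle action on $\PP^N$. So $\cE_\beta(\phi_t)$ is convex, with derivative $\int_{Y_s}H\mu_\beta$, and the logarithmic term of $\cD$ is bounded along the ray. Therefore
\begin{equation}\label{slope}
\lim_{t\to\infty}\frac{\cD(\beta_{\phi_t})}{t}=-\int_YH\mu_\beta=:\Fut_X(\cY),\qquad \cD(\beta_{\phi_t})\ge t\Fut_X(\cY)-C .
\end{equation}
This is the modified Futaki invariant. The pair $(M,X)$ is \emph{K-semistable} if it is nonnegative for all special degenerations. It is \emph{K-polystable} if, in addition, it vanishes only for products. The same definitions apply to $\mathbb Q$-Fano varieties. A soliton on such a variety $Y$ is a soliton on $Y_\reg$ of full volume.

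\begin{known}\label{facts}
(i) \cite{TZ,BWN} Suppose that a $\mathbb Q$-Fano pair $(Y,X)$ carries a soliton. Then the soliton is unique modulo $\mathrm{Aut}_0(Y,X)$, and this group is reductive. The pair is K-polystable, its modified Futaki invariant vanishes on the Lie algebra of this group, and its Ding functional is bounded below.

(ii) \cite[Theorem 1.3]{HL}, \cite{BLXZ} A K-semistable pair has a special degeneration to a K-polystable pair $(Y,X)$. This pair is unique up to isomorphism and carries a soliton.

(iii) \cite[Theorem 8.1]{DR1} If $(M,X)$ carries a soliton and $\om\in\KX$ is fixed, there are $\delta,C>0$ with $\cM(\om')\ge\delta\inf_{g\in G}I(\om,g^*\om')-C$ for all $\om'\in\KX$.
\end{known}

For $X=0$, part (i) of the next proposition is due to C.~Li \cite{Li}, whose method we adapt. The case of a smooth central fibre is treated in \cite{ZL}. Part (ii) follows an argument of Berman \cite{Be}.

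\begin{proposition}\label{lower}
(i) If $(M,X)$ is K-semistable, then $\cD$, and hence $\cM$, is bounded below on $\KX$.

(ii) Otherwise there is $c>0$ such that $\int_M|\mu_\om-\nu_\om|\ge c$ for all $\om\in\KX$.
\end{proposition}

\begin{proof}
Take a special degeneration and $\om=\beta_{\psi_0}\in\KX$. Let $\psi_t$ be the upper envelope of the subgeodesic rays which start below $\psi_0$ and are at most $\phi_t+O(1)$. It is an invariant geodesic ray issuing from $\psi_0$, and $\psi_t-\phi_t$ is uniformly bounded \cite{Be}. The function $d(t)=\cD(\beta_{\psi_t})$ is convex \cite{Bn,BWN}. Its asymptotic slope is $\Fut_X(\cY)$ by (\ref{slope}), so
\begin{equation}\label{ray}
d(t)\le\cD(\om)+t\Fut_X(\cY).
\end{equation}

(ii) Choose $\cY$ with $\Fut_X(\cY)<0$ and let $h=\sup|H|$. We have $|\psi_t-\psi_0|\le ht$. Indeed, the upper bound comes from convexity in $t$, and $\psi_0-ht$ is a competitor in the envelope. By concavity of $\cE$,
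$$d(t)-\cD(\om)\ge\int(\psi_t-\psi_0)(\nu_\om-\mu_\om)-O(t^2).$$
Comparing with (\ref{ray}) as $t\to0$ gives $h\int|\mu_\om-\nu_\om|\ge-\Fut_X(\cY)$.

(i) Choose $\cY$ as in Theorem \ref{facts}(ii), so that $\Fut_X(\cY)=0$. View $v_t=\psi_t-\phi_t$ as a $\beta$-plurisubharmonic function on $Y_s$. Let $\cE^s$ and $\cD^s$ be the functionals of $(Y_s,\beta)$, normalized to vanish at the zero potential. By (\ref{slope}) and (\ref{ray}),
$$\cD(\om)\ge d(t)=\cD(\beta_{\phi_t})+\cD^s(v_t)\ge\cD^s(v_t)-C,$$
with $C$ independent of $\om$. Along a sequence $t\to\infty$, the uniformly bounded functions $v_t$ converge in $L^1_{loc}$ over $Y_\reg$. The limit extends to a bounded invariant $\beta$-plurisubharmonic function $v$ on $Y$. The total masses of $\Omega_s$ and $\beta^n$ are continuous at $s=0$, so no mass escapes to the singular set. In particular $\int_{Y_s}e^{-v_t}\nu_\beta\to\int_Ye^{-v}\nu_\beta$.

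By \cite{CGZ} and averaging over $T$, there are smooth invariant strictly $\beta$-plurisubharmonic functions $w_j$ on $\PP^N$ which decrease to $v$ on $Y$. Concavity gives
$$\cE^s(v_t)\le\cE^s(w_j)+\int_{Y_s}(v_t-w_j)\mu_{\beta_{w_j}},$$
whence $\limsup\cE^s(v_t)\le\cE^0(w_j)$ for each $j$. Since $\int_Ye^{-w_j}\nu_\beta\to\int_Ye^{-v}\nu_\beta$, we obtain $\liminf\cD^s(v_t)\ge\inf\cD^0$. This is finite by Theorem \ref{facts}(i) and does not depend on $\om$.
\end{proof}

\subsection{Existence and monotonicity of the iteration}

We use the index $k$ for objects attached to $\om_k$. Write $\om_{k+1}=\om_k+\ddc u_k$, normalized so that $\nu_{k+1}=e^{-u_k}\nu_k$. Then (\ref{iter}) becomes
\begin{equation}\label{scalar}
\mu_{k+1}=e^{(1-\eps)u_k-a_k}\,\nu_{k+1},\qquad a_k=\log\int_Me^{(1-\eps)u_k}\nu_{k+1}.
\end{equation}
The following extends the monotonicity results of \cite{Ke,Ru,DR2}.

\begin{proposition}\label{mono}
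Assume that $\cD$ is bounded below. For all $\eps<1$ and $\om_0\in\KX$, the sequence (\ref{iter}) exists and is unique. The sequence $\cD(\om_k)$ is nonincreasing, and
\begin{equation}\label{small}
I(\om_k,\om_{k+1})\to0,\qquad\Ent(\mu_k|\nu_k)\to0,\qquad a_k\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\om\in\KX$. For $t<1$, consider the equation $\Ric_X(\om')=t\om'+(1-t)\om$ for $\om'=\om_u$. It says that $\log(\mu_{\om'}/\nu_\om)+tu$ is constant. Its linearization $t-P_{\om'}$ is invertible modulo constants, by (\ref{bochner}) and $\Ric_X(\om')>t\om'$. So every solution lies on a unique maximal smooth branch $\om'_t$.

Since $\delta\cJ=-\int u\,\delta\mu_{\om'}$, the solutions are critical points of (\ref{twisted}). Hence the function
$$\gamma(t)=\cM(\om_t')+(1-t)\cJ(\om,\om_t')-\inf\cM$$
satisfies $0\le-\gamma'(t)=\cJ(\om,\om'_t)\le\gamma(t)/(1-t)$. By Gronwall's lemma, $\cJ(\om,\om_t')$ stays bounded while $t$ stays in a compact subset of $(-\infty,1)$. By (\ref{IJ}), Lemma \ref{apriori} and elliptic regularity, every branch is defined on all of $(-\infty,1)$. At $t=0$ there is exactly one solution, by Zhu's theorem \cite{Zhu}. This proves existence and uniqueness.

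From the definitions and (\ref{scalar}),
\begin{equation}\label{drop}
\cD(\om_k)-\cD(\om_{k+1})=\cJ(\om_k,\om_{k+1})+\tau\big(\Ent(\mu_{k+1}|\nu_{k+1})+a_k\big).
\end{equation}
If $\eps\le0$, Jensen's inequality and $\int e^{u_k}\nu_{k+1}=1$ give $a_k\ge0$. All terms on the right are then nonnegative and summable, which proves (\ref{small}).

If $\eps>0$, we use $\gamma(\eps)\le\gamma(0)$. At $t=0$ we have $\mu_{\om'}=\nu_\om$, so (\ref{twisted}) equals $\cD(\om)$. Thus
$$\cD(\om_{k+1})+\Ent(\mu_{k+1}|\nu_{k+1})+(1-\eps)\cJ(\om_k,\om_{k+1})\le\cD(\om_k).$$
This gives the monotonicity and the first two limits. The third follows from (\ref{drop}).
\end{proof}

By uniqueness, the iteration commutes with the action of $G$.

\section{The dynamics in the presence of a soliton}\label{s3}

We need an elementary form of the stability of a normally attracting manifold of fixed points. Local arguments of this type were applied to the Riemannian Ricci iteration in \cite{BH}.

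\begin{lemma}\label{local}
Let $R$ be a smooth map defined near $0$ in a Banach space $B$, with $R(0)=0$ and $A=dR_0$. Suppose that $B=B_1\oplus B_\rho\oplus B'$ is a sum of closed invariant subspaces such that $A=1$ on $B_1$, $A=\rho\in(0,1)$ on $B_\rho$, and $A$ has spectral radius $\rho'<\rho$ on $B'$. Suppose also that $B_1$ is the tangent space at $0$ of a finite dimensional submanifold $S$ of fixed points. Let $\max(\rho',\rho^2)<r<\rho$.

(i) Every orbit $x_k$ starting near $0$ converges to some $x_\infty\in S$.

(ii) If $x_k\to0$, then $x_k=\rho^kv+O(r^k)$ with $v\in B_\rho$.

(iii) If $x_0\in B_\rho$ is small and nonzero, then $r^{-k}\|x_k-x_\infty\|\to\infty$.
\end{lemma}

\begin{proof}
Write $S$ as the graph of a map $\sigma$ on $B_1$. Use the coordinates $x=y+\sigma(y)+z$, with $y\in B_1$ and $z=z^\rho+z'\in B_\rho\oplus B'$. Since $R(y,0)=(y,0)$,
$$R(y,z)=(y,Az)+O\big((|y|+|z|)|z|\big).$$
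Choose an equivalent norm with $|z|=\max(|z^\rho|,|z'|)$ and $|Az'|\le r|z'|$. In a ball of small radius $\delta$ we get $|z_{k+1}|\le(\rho+C\delta)|z_k|$ and $|y_{k+1}-y_k|\le C\delta|z_k|$. This proves (i).

If $x_k\to0$, the same inequalities give $x_k=O(s^k)$ for every $s>\rho$. Take $s$ with $s^2<r$. Then $x_{k+1}=Ax_k+O(s^{2k})$. Summing from $k$ to infinity shows that the $B_1$-component of $x_k$ is $O(s^{2k})$ and that its $B_\rho$-component is $\rho^kv+O(s^{2k})$. Summing from $0$ to $k$ shows that the $B'$-component is $O(r^k)$. This proves (ii).

If $|z_k'|\le|z_k^\rho|$, then $|z^\rho_{k+1}|\ge(\rho-C\delta)|z_k^\rho|$ and $|z'_{k+1}|\le(r+C\delta)|z_k^\rho|$. For small $\delta$ this cone is therefore preserved, and $|z_k|\ge(\rho-C\delta)^k|z_0|$. As $z$ vanishes on $S$, (iii) follows.
\end{proof}

For a soliton $\om_*$, let $\lambda$ be the smallest eigenvalue greater than $1$ of $P_{\om_*}$ on $T$-invariant functions. By Theorem \ref{facts}(i), the spectrum does not depend on the choice of $\om_*$.

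\begin{theorem}\label{T1}
Suppose that the Fano manifold $M$ carries a K\"ahler-Ricci soliton with vector field $X$. Let $\eps<1$ and $\rho=(1-\eps)/(\lambda-\eps)$. For every $\om_0\in\KX$ the iteration (\ref{iter}) exists and is unique. There are a soliton $\om_\infty$, a function $v$ with $P_{\om_\infty}v=\lambda v$, and $r<\rho$, such that
$$\om_k=\om_\infty+\rho^k\,\ddc v+O(r^k)$$
in every $C^l$ norm. Moreover, $v\ne0$ for some initial metrics arbitrarily close to any given soliton.
\end{theorem}

\begin{proof}
Proposition \ref{mono} applies, by Theorem \ref{facts}(i). We first study the iteration near an arbitrary soliton $\om_*$. For $l\ge2$, let $B^l$ be the space of invariant $C^{l,1/2}$ functions modulo constants. One step $\om_*+\ddc\psi\mapsto\om_*+\ddc\vp$ is defined by the equation
$$\log\frac{\mu_{\om_*+\ddc\vp}}{\mu_{\om_*}}+\eps\vp+(1-\eps)\psi=0\quad\text{in }B^l .$$
By (\ref{bochner}), $P=P_{\om_*}\ge1$ modulo constants. The implicit function theorem therefore solves this equation by a smooth map $R:B^l\to B^{l+2}$ defined near $0$. It agrees with the iteration on smooth potentials, by uniqueness, and
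$$dR_0=(1-\eps)(P-\eps)^{-1}.$$
This is a compact operator on $B^l$. Its eigenvalues are semisimple and lie in $(0,1]$, and the largest one below $1$ is $\rho$.

If $Pf=f$, then $\xi=\nabla^{1,0}f$ is holomorphic by (\ref{bochner}). It is $T$-invariant, so it commutes with $X$. The solitons $\exp(\mathrm{Re}\,\xi)^*\om_*$ thus form a manifold of fixed points with tangent space $\ker(P-1)$. Hence Lemma \ref{local} applies in each $B^l$, with the same $r$ at every soliton.

Next we reach such a neighbourhood, following \cite{DR2}. Fix $\om\in\KX$. The sequence $\cM(\om_k)$ is bounded, so Theorem \ref{facts}(iii) gives $g_k\in G$ with $I(\om,g_k^*\om_k)\le C$. By (\ref{small}) and the quasi-triangle inequality, $I(\om,g_k^*\om_{k+j})\le C$ for $j\le3$. By Lemma \ref{apriori}, a subsequence of the potentials of $g_k^*\om_{k+3}$ converges in $B^2$, and the limit defines a positive form $\om_*$. By (\ref{small}), $\mu_{\om_*}=\nu_{\om_*}$. So $\om_*$ is a soliton, smooth by elliptic regularity.

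Now fix \emph{one} large index $k_0$ of this subsequence. By Lemma \ref{local}(i), the orbit $(g_{k_0}^*\om_k)_{k\ge k_0+3}$ converges to a soliton at the level of potentials in $B^2$. Hence $\om_k$ converges in the same sense to a soliton $\om_\infty$. The map $R$ at $\om_\infty$ gains two derivatives, so the convergence holds in every $B^l$. Lemma \ref{local}(ii) at $\om_\infty$ gives the expansion.

Finally, start from $\om_*+t\ddc v_0$, where $v_0\ne0$, $Pv_0=\lambda v_0$ and $t\ne0$ is small. By Lemma \ref{local}(iii) the error is not $O(r^k)$, so $v\ne0$.
\end{proof}

\begin{remark}
Toric Fano manifolds carry solitons \cite{WZ1}, so Theorem \ref{T1} contains the convergence statement of \cite{Ke}. Unlike \cite{Ke}, we take the existence of the soliton as an input. On $\PP^n$ with $X=0$ and $\eps=0$, the rate is $\rho=(n+1)/(2n+4)$.
\end{remark}

\section{The case of K-semistable manifolds}\label{s4}

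Throughout this section $(M,X)$ is K-semistable, so Propositions \ref{lower} and \ref{mono} apply. Constants may depend on $\eps$ and $\om_0$, but not on $k$. There need not be any control relative to a fixed background metric, so the estimates have to be intrinsic. The general scheme is that of Donaldson-Sun \cite{DS}; compare \cite{TW,JWZ,DaS} for sequences of almost Einstein metrics and almost solitons.

\begin{lemma}\label{Xbound}
One has $|X|_{\om_k}\le C$.
\end{lemma}

\begin{proof}
We compute with the metric $\om_{k+1}$. Contracting (\ref{iter}) with $X$ shows that
$$\Delta\theta_{k+1}+|X|^2+\eps\theta_{k+1}+(1-\eps)\theta_k$$
is constant. The first two terms add up to $-P_{k+1}\theta_{k+1}$, which has mean zero. Hence $|\Delta\theta_{k+1}+|X|^2|\le C$. We also have
$$(\Delta+X)|X|^2=|\nabla X|^2-\Ric_X(\om_{k+1})(X,\bar X),\qquad|\nabla X|^2\ge\tfrac1n(\Delta\theta_{k+1})^2 .$$
Let $m_k=\max|X|^2_{\om_k}$. At a maximum point of $|X|^2$ we get
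$$\tfrac1n(m_{k+1}-C)_+^2\le\eps m_{k+1}+(1-\eps)m_k .$$
If $m_{k+1}\ge m_k$, the right side is at most $m_{k+1}$, so $m_{k+1}\le C'$. Thus $m_{k+1}\le\max(m_k,C')$ in all cases.
\end{proof}

The form $\Ric_X(\om_k)$ is the Bakry-\'Emery tensor of $(M,\om_k,\mu_k)$, and it is at least $\eps\om_k$ for $k\ge1$. By Lemma \ref{Xbound}, the $(2n+1)$-dimensional Bakry-\'Emery tensor is bounded below too. The Jacobian and volume comparison theorems therefore hold with uniform constants \cite{WW}. So does the segment inequality \cite[Theorem 2.11]{CC}, whose proof uses only the Jacobian comparison. It states that for $f\ge0$ and balls $B_1,B_2\subset B(p,R)$, there is a minimal geodesic $\gamma$ from a point of $B_1$ to a point of $B_2$ with
\begin{equation}\label{segment}
\int_\gamma f\le C(R)\Big(\frac1{\mu_k(B_1)}+\frac1{\mu_k(B_2)}\Big)\int_{B(p,2R)}f\,\mu_k .
\end{equation}

\begin{lemma}\label{pinch}
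There are functions $f_k\ge0$ with $\Ric_X(\om_k)\ge(1-f_k)\om_k$ and $\int f_k\mu_k\to0$.
\end{lemma}

\begin{proof}
By (\ref{small}) and Pinsker's inequality, $\int|\mu_k-\nu_k|\to0$. By (\ref{scalar}) and (\ref{small}), $u_k\to0$ in $\nu_{k+1}$-measure. Hence
$$\int|\nu_k-\nu_{k+1}|=2\int(1-e^{u_k})_+\nu_{k+1}\to0,$$
and so $\int|\mu_k-\mu_{k+1}|\to0$. Moreover $Xu_k\to0$ in $L^2(\mu_{k+1})$, by (\ref{IJ}) and Lemma \ref{Xbound}.

Let $\kappa_1\le\dots\le\kappa_n$ be the eigenvalues of $\om_k$ with respect to $\om_{k+1}$. Let $\pi=\om_{k+1}^n/V$, which is uniformly comparable to $\mu_{k+1}$. Then
$$\sum_i\log\kappa_i=\log(\mu_k/\mu_{k+1})+Xu_k\to0$$
in $\pi$-measure, while $\int\sum_i(\kappa_i-1)\pi=0$ for cohomological reasons. On the set $U$ where $|\sum\log\kappa_i|<\delta$, we deduce
$$\int_U\sum_i(\kappa_i-1-\log\kappa_i)\,\pi\le n\,\pi(M\setminus U)+\delta .$$
Each summand is nonnegative and vanishes only at $\kappa_i=1$. As $\delta$ is arbitrary, $\kappa_i\to1$ in measure. By (\ref{iter}), the bounded functions $f_{k+1}=(1-\eps)(1-\kappa_1)_+$ have the required properties.
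\end{proof}

The next proof is a weighted version of an argument of Sprouse \cite{Sp}.

\begin{lemma}\label{diam}
One has $\mathrm{diam}(M,\om_k)\le C$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a minimal unit speed geodesic of length $\ell\ge2$, and let $\chi(s)=\min(s,1,\ell-s)$. The second variation formula gives $\int\chi^2\Ric(\dot\gamma,\dot\gamma)\le4n-2$. Here $\Ric(\dot\gamma,\dot\gamma)\ge1-f_k+(\theta_k\circ\gamma)''$. Integrating the last term by parts and using Lemma \ref{Xbound}, we obtain
\begin{equation}\label{myers}
\ell\le\ell_0+\int_\gamma f_k,
\end{equation}
with $\ell_0\ge2$ independent of $k$.

Put $R=\ell_0+5$. By volume doubling and Fubini's theorem, the mean of $f_k$ over $B(x,2R)$ has $\mu_k(x)$-integral at most $C\int f_k\mu_k$. So there are points $p_k$ at which this mean tends to $0$. Suppose that some point $q_k$ lies at distance $\ell_0+3$ from $p_k$. Apply (\ref{segment}) and volume comparison to the unit balls at $p_k$ and $q_k$. For large $k$ we get a minimal geodesic of length at least $\ell_0+1$ with $\int_\gamma f_k<1$. This contradicts (\ref{myers}).
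\end{proof}

Consequently, balls of a given radius have $\mu_k$-measure bounded below. The Sobolev and Poincar\'e inequalities hold uniformly, and the Green function of $P_k$ is uniformly bounded below \cite{SC}. Thus $P_kw\le1$ implies $\sup w\le\int w\mu_k+C$.

\begin{lemma}\label{ubound}
One has $|u_k|\le C$. Hence $\om_k^n$, $\mu_k$, $\nu_k$ and $\nu_{k+1}$ are uniformly comparable.
\end{lemma}

\begin{proof}
Since $\om_k$ and $\om_{k+1}$ are positive and $Xu_k$ is bounded, $P_ku_k\le C$ and $P_{k+1}(-u_k)\le C$. Therefore $\osc u_k\le\int u_k(\mu_k-\mu_{k+1})+C$, which is bounded by (\ref{IJ}) and (\ref{small}). The normalization forces $u_k$ to vanish somewhere. The last assertion follows from (\ref{scalar}).
\end{proof}

We use the theorem of Liu and Sz\'ekelyhidi in the form given by its proof, which follows the construction of \cite{DS}.

\begin{known}\label{LS}
\cite[Theorems 1.1 and 1.2]{LS} Let $\om'_k\in2\pi c_1(M)$ be K\"ahler forms with nonnegative Ricci curvature and bounded diameter. After passing to a subsequence, there is $m$ with the following properties. The $L^2$-orthonormal bases $(s_j)$ of $H^0(M,-mK_M)$ determined by $\om_k'$ satisfy $C^{-1}\le\sum|s_j|^2\le C$. They embed $M$ as submanifolds $W_k\subset\PP^N$, and a subsequence of these converges in the Hilbert scheme to a normal variety.
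\end{known}

\begin{lemma}\label{limit}
Every subsequence has a further subsequence along which there are $T$-equivariant pluri-anticanonical embeddings $M\simeq W_k\subset\PP^N$ with the following properties. The $W_k$ converge to a $\mathbb Q$-Fano variety $Y$ which lies in no hyperplane, and $\om_k$ converges smoothly over $Y_\reg$ to a soliton $\om_Y$ of $(Y,X)$.
\end{lemma}

\begin{proof}
As in \cite{WZ2}, we pass to an auxiliary metric of positive Ricci curvature. By Yau's theorem \cite{Ya}, there is $\om_k'\in\KX$ with $(\om_k')^n=V\nu_k$, so that $\Ric(\om_k')=\om_k>0$. Yau's $C^0$ estimate depends only on the Sobolev and Poincar\'e constants of $\om_k$ and on the volume ratio. So $\om'_k-\om_k$ has a uniformly bounded potential, and $\nu_{\om_k'}$ is comparable to $(\om_k')^n$.

Every K\"ahler form $\om\in2\pi c_1(M)$ satisfies $\mathrm{Var}_{\nu_\om}(f)\le\int|\bar\partial f|_\om^2\nu_\om$ for all functions $f$ \cite{Fu}. Hence the first eigenvalue of $\om'_k$ is bounded below. Cheng's inequality $\lambda_1\le C_n\,\mathrm{diam}^{-2}$ \cite{Ch} then bounds its diameter, and Theorem \ref{LS} applies.

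Choose the bases to consist of weight vectors, so that the action of $T$ on $\PP^N$ does not depend on $k$. Let $Y$ be the normal limit and $\beta=\om_{FS}/m$. A linear form of unit norm has supremum at least $c>0$ on $W_k$, by orthonormality and the upper bound on $\sum|s_j|^2$. So $Y$ lies in no hyperplane.

By Theorem \ref{LS} and Lemma \ref{ubound}, for each fixed $j\ge0$ we can write
$$\om_{k-j}=\beta+\ddc\vp_{k,j}\ \text{ on }W_k,\qquad|\vp_{k,j}|\le C_j .$$
Lemma \ref{chernlu} gives $\om_{k-j}\ge c_j\beta$. Let $\Omega_k$ be the probability volume form on $W_k$ with Ricci form $\beta$. It is comparable to $\om_{k-j}^n$. So $F_k=\log(\Omega_k/\beta^n)$ is bounded below, with $\int e^{F_k}\beta^n=1$ and $\ddc F_k=\Ric(\beta|_{W_k})-\beta$.

The $W_k$ converge smoothly over compact subsets of $Y_\reg$. Interior estimates therefore bound all derivatives of $F_k$ there. It follows that $\om_{k-j}$ is locally uniformly equivalent to $\beta$. The pair $(\vp_{k,j},\vp_{k,j+1})$ satisfies (\ref{MA}) with background $(\beta,\Omega_k)$, and the constant is bounded above and below. The interior estimate of \cite{TWWY} and Schauder's estimates now bound all derivatives of $\vp_{k,0}$ on compact sets.

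Pass to limits $\vp$ of $\vp_{k,0}$ and $\Omega$ of $\Omega_k$, and put $\om_Y=\beta+\ddc\vp$. Since $\int|\mu_k-\nu_k|\to0$, the form $\mu_{\om_Y}$ is proportional to $e^{-\vp}\Omega$. Thus $\Ric_X(\om_Y)=\om_Y$ on $Y_\reg$. As $\vp$ is bounded and $Y$ is normal, $\int_{Y_\reg}\om_Y^n=\int_Y\beta^n=V$.

Finally, normalize the isomorphisms $\mathcal O_{W_k}(1)\simeq-mK_{W_k}$ so that the Fubini-Study metric corresponds to $\Omega_k$. They are locally bounded above and below, so they subconverge to an isomorphism over $Y_\reg$. By normality $-mK_Y\simeq\mathcal O_Y(1)$. Since $\Omega$ has finite mass, $Y$ is log terminal \cite{BBEGZ}.
\end{proof}

\begin{lemma}\label{GH}
Along this subsequence, $(M,\om_k)$ converges in the Gromov-Hausdorff sense to the metric completion of $(Y_\reg,\om_Y)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is singular. Choose homogeneous polynomials $Q_i$ of equal degree which cut out its singular set, scaled so that $\sigma=\log\sum|Q_i|_{FS}^2\le-1$. On $W_k$ we have $\ddc\sigma\ge-C\beta\ge-C'\om_k$. Integrating by parts, first for smooth regularizations of $\sigma$, we obtain
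$$\int\sigma^{-2}\sqrt{-1}\partial\sigma\wedge\bar\partial\sigma\wedge\om_k^{n-1}=\int\sigma^{-1}\ddc\sigma\wedge\om_k^{n-1}\le C'V .$$
Let $\chi$ be a cutoff function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\eta_A=\chi(A^{-1}\log(-\sigma))$ satisfies $\int|\nabla\eta_A|^2\mu_k\le C/A^2$. For fixed $A$, its support lies in a region where the convergence is smooth.

Let $x,y\in Y_\reg$, and let $x_k,y_k\in W_k$ converge to them. Clearly $\limsup d_k(x_k,y_k)\le d_Y(x,y)$. Fix a small $r>0$. For large $A$, we have $\eta_A=1$ on the $r$-balls at $x_k$ and $y_k$. By (\ref{segment}), these balls are joined by a minimal geodesic $\gamma$ with $\int_\gamma|\nabla\eta_A|\le C(r)/A<1$. So $\gamma$ stays in the support of $\eta_A$, and $d_Y(x,y)\le\liminf d_k(x_k,y_k)+4r$. Hence $d_k\to d_Y$, uniformly on compact subsets of $Y_\reg$.

No volume is lost in the limit, and $r$-balls have volume bounded below. So a large compact subset of $Y_\reg$ corresponds to an $r$-dense subset of $(M,\om_k)$ for large $k$. By the convergence of distances it is also $2r$-dense in $Y_\reg$. The lemma follows.
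\end{proof}

\begin{lemma}\label{unique}
The pair $(Y,X)$ is the K-polystable degeneration of $(M,X)$.
\end{lemma}

\begin{proof}
All the $W_k$ lie in one orbit of the centralizer $\Gamma$ of $T$ in $GL(N+1,\mathbb C)$, which is reductive. The point $[Y]$ lies in the closure of this orbit. By Kawamata-Viehweg vanishing and the constancy of the Hilbert polynomial, $h^0(Y,-mK_Y)=N+1$. As $Y$ lies in no hyperplane, it is embedded by this complete linear system. The identity component of its stabilizer in $\Gamma$ is therefore an extension of $\mathrm{Aut}_0(Y,X)$ by the scalars. It is reductive by Theorem \ref{facts}(i).

When a point in the closure of an orbit has reductive stabilizer, it is the limit of some point of the orbit under a one-parameter subgroup. This is a consequence of Luna's slice theorem; see \cite[Proposition 1]{Do}, and \cite{DaS} for the equivariant use made here. So $Y$ is the central fibre of a special degeneration of $(M,X)$. It is K-polystable by Theorem \ref{facts}(i).
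\end{proof}

By Theorem \ref{facts}(i) and (ii), the limit $(Y,X,\om_Y)$ does not depend on the subsequence, up to isomorphism. Together with Proposition \ref{lower}(ii), this proves our main result.

\begin{theorem}\label{T2}
Let $M$ be a Fano manifold and let $\eps<1$.

(i) Suppose that $(M,X)$ is K-semistable, and let $\om_Y$ be the soliton on its K-polystable degeneration $Y$. For every $\om_0\in\KX$ the iteration (\ref{iter}) exists and is unique. The whole sequence $(M,\om_k)$ converges in the Gromov-Hausdorff sense to the metric completion of $(Y_\reg,\om_Y)$. Over $Y_\reg$ the convergence is smooth in the sense of Cheeger-Gromov. In particular, the limit depends neither on $\om_0$ nor on $\eps$.

(ii) Suppose that $(M,X)$ is not K-semistable. Then there is $c>0$ such that all iterates satisfy $\int_M|\mu_k-\nu_k|\ge c$. So no subsequence converges, smoothly over the regular part and without loss of volume, to a soliton with vector field $X$.
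\end{theorem}

\section{Other iterations}\label{s5}

\subsection{The untwisted iteration}

For the flow, the term $L_X\om$ can be removed by diffeomorphisms. One might therefore expect the iteration with $X=0$ to find solitons as well. This is false.

\begin{proposition}
Take $X=0$ and $\eps<1$. If a sequence (\ref{iter}) converges in the smooth Cheeger-Gromov sense to a K\"ahler-Ricci soliton $(M_\infty,\om,\xi)$, then $\xi=0$.
\end{proposition}

\begin{proof}
Let $\Phi_k$ be diffeomorphisms with $\Phi_k^*\om_k\to\om$, the complex structures converging too. Let $\theta$ be the potential of $\xi$. By (\ref{iter}), $\Phi_k^*\om_{k-1}\to\eta:=\om+\tau\ddc\theta$. The ratios $\mu_k/\nu_k$ are bounded above and below, so by (\ref{scalar}) the forms $\om_{k-1}^n$ and $\om_k^n$ are comparable. Hence $\eta>0$. By uniqueness of Cheeger-Gromov limits, $\eta$ is holomorphically isometric to $\om$. So $\eta$ is a soliton.

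The field $\mathrm{Im}\,\xi$ is Killing for $\eta$, and the soliton field is unique among fields whose imaginary part lies in the Lie algebra of a given compact group \cite{TZ}. So $\eta$ has vector field $\xi$. By uniqueness of solitons and the Cartan decomposition of $\mathrm{Aut}_0(M_\infty,\xi)$, we have $\eta=\exp(\mathrm{Re}\,\zeta)^*\om$, where $\zeta$ is holomorphic, commutes with $\xi$, and has a real potential $\vartheta$ with respect to $\om$. Adjusting $\vartheta$ by a constant, we get
$$\tau\theta=\int_0^1\vartheta\circ\exp(s\,\mathrm{Re}\,\zeta)\,ds .$$
Since $(\mathrm{Re}\,\zeta)\vartheta=|\zeta|^2$, the function $\tau\theta-\vartheta$ is nonnegative and vanishes exactly at the zeros of $\zeta$. It is a potential of $\tau\xi-\zeta$. Its maximum set is thus a union of components of the zero set of that field, and is preserved by the flow of $\mathrm{Re}\,\zeta$. At a point where $\vartheta$ is largest on this set, $\zeta$ vanishes. So the maximum of $\tau\theta-\vartheta$ is $0$. Hence $\zeta\equiv0$, $\eta=\om$ and $\xi=0$.
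\end{proof}

By Theorem \ref{T2}(ii), an Einstein limit is also impossible when the Futaki invariant is nonzero. For instance, on $\PP^2$ blown up in one point, the iterates of $\Ric^{-1}$ do not converge smoothly to any soliton, even up to diffeomorphisms.

\subsection{The case of arbitrary K\"ahler classes}

On a compact K\"ahler manifold, with $S$ the scalar curvature and $\bar S$ its average, Rubinstein's iteration is
\begin{equation}\label{csck}
S(\om_{k+1})-\bar S=\tau^{-1}\big(\tr_{\om_{k+1}}\om_k-n\big),\qquad\tau>0 .
\end{equation}
Suppose that the class contains a metric $\om_*$ of constant scalar curvature. K.~Zhang \cite{ZK} proved that (\ref{csck}) is uniquely solvable, and that $g_k^*\om_k$ converges smoothly to such a metric for suitable automorphisms $g_k$. Let $\mathcal L$ be the Lichnerowicz operator of $\om_*$. Let $\kappa$ be the smallest positive number for which $\mathcal Lv=-\kappa\Delta v$ has a nonconstant solution.

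\begin{theorem}
Under this assumption, for all $\tau>0$ and all $\om_0$ in the class, the sequence (\ref{csck}) itself converges to a metric of constant scalar curvature. The error is $O((1+\tau\kappa)^{-k})$ in every $C^l$ norm, and this rate is attained.
\end{theorem}

\begin{proof}
At a metric of constant scalar curvature, the linearization of (\ref{csck}) is $(\tau\mathcal L-\Delta)\vp_{k+1}=-\Delta\vp_k$. So one step defines a smooth local map $B^l\to B^{l+2}$, with differential $(\tau\mathcal L-\Delta)^{-1}(-\Delta)$. This operator is compact, positive and self-adjoint for the Dirichlet inner product. Its eigenspace for the eigenvalue $1$ is $\ker\mathcal L$, which is tangent to the orbit of the automorphism group. Its next eigenvalue is $(1+\tau\kappa)^{-1}$. By Zhang's theorem, some $g_{k_0}^*\om_{k_0}$ lies in the neighbourhood given by Lemma \ref{local}(i). We conclude as in Theorem \ref{T1}.
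\end{proof}

\end{document}
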